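\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=22.5cm,width=15.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bs}{\backslash}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{The Stein problem for complex parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/\Gamma$ be a holomorphically separable quotient of a simply connected complex Lie group by a discrete subgroup. We ask for which groups $G$ every such $X$ is Stein. If no simple factor of $G$ has rank one, this is so precisely when $G$ is the direct product of a solvable and a semisimple group. For $G=V\rtimes\SL_2(\C)$, with $V$ a vector group, it is so precisely when $-1$ acts trivially on $V$. For every $G$ we prove that $\cO(X)$ is a Stein algebra only if $X$ itself is Stein.
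\end{abstract}

\maketitle

\section{Introduction}

A Stein manifold is both holomorphically separable and holomorphically convex. For a homogeneous manifold $G/H$ of a connected complex Lie group, the first property can always be arranged by passing to the base $G/J$ of the holomorphic reduction, and this does not change the algebra of holomorphic functions. The basic problems are then to decide when $G/J$ is Stein and, less restrictively, when $\cO(G/J)$ is a Stein algebra. Gilligan \cite{Gi16}, see also \cite{Gi26}, proved that $G/J$ is Stein if $G/H$ has a continuous plurisubharmonic exhaustion.

\medskip
Here we assume no exhaustion and treat \textbf{parallelizable} manifolds $G/\Gamma$, where $\Gamma$ is discrete. Let us call $G$ \textbf{of Stein type} if all of its holomorphically separable quotients by discrete subgroups are Stein. Nilpotent groups are of Stein type by Gilligan and Huckleberry \cite{GH78}, solvable groups by Huckleberry and E.~Oeljeklaus \cite{HO86}, and reductive groups by Barth and Otte \cite{BO73}. On the other hand, K.~Oeljeklaus \cite{Oel92} found a discrete Heisenberg subgroup of $\C^2\rtimes\SL_2(\C)$ which shows that this group is not of Stein type; see the account in \cite[\S5]{MO09}. His example is the closest predecessor of this paper.

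\medskip
Our first result is a converse to the theorems of \cite{HO86} and \cite{BO73}: if factors of rank one are excluded, they extend to direct products and no further. We write $G=R\rtimes S$ for a Levi--Malcev decomposition of a simply connected complex Lie group, with $R$ the radical.

\begin{thm}\label{A}
Let $G=R\rtimes S$ be a simply connected complex Lie group.
\begin{enumerate}
\item If some simple factor of $S$ of rank at least two acts non--trivially on $R$, then $G$ has a discrete subgroup $\Gamma$ such that $G/\Gamma$ is holomorphically separable but not Stein. Moreover, $G/\Gamma$ has no equivariant injective holomorphic map into any Stein $G$--space.
\item If $G=R\times S$, then $G$ is of Stein type.
\end{enumerate}
Thus, if $S$ has no factor $\SL_2(\C)$, then $G$ is of Stein type if and only if $G=R\times S$.
\end{thm}

Part (2) is the easier half and is deduced from \cite{HO86}. It shows that five, the dimension of Oeljeklaus' example, is the least possible. The restriction on the rank cannot be removed, because in rank one the answer depends on a parity.

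\begin{thm}\label{B}
Let $V$ be a finite dimensional representation of $\SL_2(\C)$. Then $V\rtimes\SL_2(\C)$ is of Stein type if and only if $-1$ acts trivially on $V$.
\end{thm}

Together these theorems decide all simply connected groups with simple Levi factor and Abelian radical. They leave open the other groups in which only factors of rank one act non--trivially on $R$.

\medskip
For the second problem we obtain an answer with no condition on the group. A \textbf{Stein algebra} is a Fr\'echet algebra isomorphic to $\cO(Z)$ for some Stein space $Z$.

\begin{thm}\label{C}
Let $\Gamma$ be a discrete subgroup of a connected complex Lie group $G$ such that $G/\Gamma$ is holomorphically separable. Then $\cO(G/\Gamma)$ is a Stein algebra if and only if $G/\Gamma$ is Stein.
\end{thm}

So the behaviour of $\C^n\setminus\{0\}$, $n>1$, has no counterpart with discrete isotropy, even if singular envelopes are allowed. In particular, the manifolds in Theorem \ref{A} (1) have no Stein envelope of holomorphy.

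\medskip
The tools are assembled in section two, and the three theorems are proved in section three.

\section{Technical Preparations}

\subsection{Conventions and known results}

Using inversion, we work with $\Gamma\bs G$, on which $G$ acts from the right. We call $\Gamma\bs G$ \textbf{locally separable} if global holomorphic functions give local coordinates at every point. By homogeneity this follows from holomorphic separability. It is inherited by $\Gamma_1\bs B$ whenever $B$ is a connected complex subgroup and $\Gamma_1$ is a subgroup of $\Gamma\cap B$. It yields a smooth, left $\Gamma$--invariant, strictly plurisubharmonic function $\sum c_j|f_j|^2$ on $G$. The Stein property is unaffected by passing to a subgroup of finite index in $\Gamma$.

We use the following results.
\begin{enumerate}
\item[(F1)] If $G$ is reductive and $\Gamma\bs G$ is locally separable, then $\Gamma$ is finite \cite{BO73}.
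\item[(F2)] If $G$ is connected and solvable and $\Gamma\bs G$ is locally separable, then $\Gamma\bs G$ is Stein and the finitely generated group $\Gamma$ is virtually nilpotent \cite{HO86}.
\item[(F3)] A holomorphic bundle with Stein base, Stein fiber and connected structure group is Stein \cite{MM60}. A free holomorphic action of a reductive group on a Stein manifold defines a principal bundle with Stein base \cite{Sn82}.
\item[(F4)] A simply connected complex Lie group is a closed subgroup of some $\SL(W)$, and its commutator group is then algebraic. A simply connected solvable complex Lie group $R$ lies in a linear algebraic group of the form $R\rtimes(\C^*)^k$; see \cite{HM64}.
\item[(F5)] A discrete subgroup of a simply connected nilpotent Lie group is a cocompact lattice in a closed connected subgroup, and meets the center of that subgroup in a lattice \cite[Ch.~II]{Rag72}.
\end{enumerate}
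We write $\SL_2:=\SL_2(\C)$ and
\[
 e:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad u(t):=\exp(te),\qquad
 a_\ep:=\begin{pmatrix}\ep^{-1}&0\\0&\ep\end{pmatrix}\quad(0<\ep\le1).
\]
Vector subgroups are identified with their Lie algebras, and $s\cdot v:=svs^{-1}$. The letter $C$ denotes varying constants.

\subsection{Nilpotency of the isotropy}

The next proposition extends part of (F2). Winkelmann \cite{Win94} treated Zariski dense subgroups by means of their semisimple elements. That method does not reach Margulis' free subgroups of $\C^3\rtimes\SL_2$, which we have to exclude for Theorem \ref{B}. We use instead a Busemann limit of boundary distances of the kind considered by Oka and Hirschowitz \cite{Hir75}.

\begin{lemma}\label{log}
Let $Q\subset\SL(W)$ be a connected perfect algebraic group, and let $|q|$ be the distance from $1$ to $q$ in a left invariant Hermitian metric. Then $|q|\le C(1+\log\|q\|)$.
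\end{lemma}

\begin{proof}
Write $Q=Q_u\rtimes L$ with $Q_u$ unipotent and $L$ semisimple. The norms of the two factors of $q$ are polynomially bounded in $\|q\|$. For $L$ use the Cartan decomposition. As $Q$ is perfect, $\mathfrak q_u/[\mathfrak q_u,\mathfrak q_u]$ has no trivial $L$--summand. So $\mathfrak q_u$ is generated by finitely many vectors $\xi$, each of non--zero weight for some torus in $L$. Conjugation by that torus gives $|\exp(t\xi)|\le C\log(2+|t|)$. By induction along the descending central series, every $v\in Q_u$ is a product of a bounded number of such elements with $|t|$ polynomially bounded in $\|v\|$.
\end{proof}

\begin{proposition}\label{nil}
If $G$ is simply connected and $\Gamma\bs G$ is locally separable, then $\Gamma$ is finitely generated and virtually nilpotent.
\end{proposition}

\begin{proof}
If $\Gamma$ is virtually solvable, a subgroup of finite index lies in $R\rtimes B$ for a Borel subgroup $B$ of $S$, and (F2) applies. Otherwise $\Gamma$ contains a non--Abelian free group \cite{Tits72}, and hence so does $\Gamma\cap[G,G]$. By (F4) we may therefore assume that $\Gamma$ is free of finite rank at least two, and is discrete and Zariski dense in a connected algebraic group $A\subset\SL(W)$ carrying a smooth, left $\Gamma$--invariant, strictly plurisubharmonic function $\varphi$. We derive a contradiction.

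\medskip
\emph{Step 1: a perfect normal subgroup.}
Let $Q$ be minimal among the connected normal algebraic subgroups of $A$ for which the image of $\Gamma$ in $A/Q$ has amenable closure in the Lie group topology. Then $Q\ne\{1\}$. Amenability passes to extensions by Abelian groups and to closed subgroups, so $Q$ is perfect.

Let $E$ be the closure of $\Gamma Q$. Choose a compact symmetric neighborhood $\Sigma$ of $1$ in $E$ containing generators of $\Gamma$. It generates $E$. With $d_A$ a left invariant Riemannian distance on $A$, set
\[
 \ell(a):=\inf\Big\{\sum d_A(1,a_j)\ \Big|\ a=a_1\cdots a_k,\ a_j\in\Sigma\Big\},\qquad a\in E.
\]
This function is symmetric, subadditive, continuous and proper. We have $\ell(q)\le C|q|$ on $Q$, and every $a$ lies in $\Sigma^k$ for some $k\le C(1+\ell(a))$. By density there is a finite set $F\subset\Gamma$ with $\Sigma^2\subset F\Sigma Q$, whence $\Sigma^k\subset F^{k-1}\Sigma Q$. Estimating norms and using Lemma \ref{log}, we find $C_0$ such that every $a\in E$ can be written as
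\begin{equation}\label{dec}
 a=\gamma bq,\qquad\gamma\in\Gamma,\quad b\in\Sigma,\quad q\in Q,\quad |q|\le C_0(1+\ell(a)).
\end{equation}

\medskip
\emph{Step 2: a plurisubharmonic function of slow growth.}
For $x\in E$ and $c\in\R$ put
\[
 \delta_c(x):=\inf\{\,|q|\mid q\in Q,\ \varphi(xq)\ge c\,\}.
\]
This is finite, since $\varphi$ is unbounded on the cosets of complex one--parameter groups. It is left $\Gamma$--invariant, satisfies $|\delta_c(xq)-\delta_c(x)|\le|q|$, and tends to infinity with $c$, uniformly on compact sets.

On each coset $xQ$ the function $-\log\delta_c$ is plurisubharmonic where $\varphi<c$. Indeed, for a continuous $\eta:[0,1]\to\mathfrak q$ with $\int|\eta|\le1$, let $p_\eta(z)$ be the endpoint of the solution of $p^{-1}p'=z\eta$, $p(0)=1$. Then $p_\eta$ is entire, $|p_\eta(z)|\le|z|$, and each $q$ equals $p_\eta(|q|)$ for some $\eta$. So $\delta_c$ is the infimum over $\eta$ of the Hartogs radii of the pseudoconvex sets $\{(y,z)\in xQ\times\C\mid\varphi(yp_\eta(z))<c\}$.

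Let $\kappa:=C_0+1$ and
\[
 D_c(x):=\inf_{a\in E}\big(\delta_c(xa)+\kappa\ell(a)\big).
\]
Then $D_c$ is left $\Gamma$--invariant and $|D_c(xa)-D_c(x)|\le\kappa\ell(a)$. Along a sequence $c\to\infty$ the functions $D_c(1)-D_c$ thus converge locally uniformly to a function $h$ with the same two properties.

Let $x$ range over a compact set $K$. Writing $xa=\gamma bq$ as in \eqref{dec} gives
\[
 D_c(x)\le\delta_c(b)+\kappa\ell(x^{-1}b)\le\delta_c(xa)+C_0\ell(a)+C_K.
\]
Since $\kappa=C_0+1$, every $a$ that comes within $1$ of the infimum lies in a compact set $K'$ independent of $c$. This has two consequences.

First, $h$ is plurisubharmonic on every coset $xQ$. For $a\in K'$ and $q$ in a bounded open subset of $Q$, the functions $v(q):=\delta_c(xqa)$ are uniformly Lipschitz and tend uniformly to infinity, and $-\log v$ is plurisubharmonic. Hence
\[
 -v=-v(1)-v(1)\log\big(v/v(1)\big)+O\big(1/v(1)\big)
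\]
is plurisubharmonic up to an error tending uniformly to zero. The same is then true of $q\mapsto-D_c(xq)$.

Second, $h$ is unbounded above. Choose $a_c$ within $1$ of the infimum for $D_c(1)$ and fix $r>0$. Following a minimizing geodesic, we find for large $c$ an element $q_c\in Q$ with $|q_c|=r$ and $\delta_c(a_cq_c)=\delta_c(a_c)-r$. Then $D_c(a_cq_c)\le D_c(1)+1-r$, and the points $a_cq_c$ stay in a compact set. So $\sup h\ge r-1$.

\medskip
\emph{Step 3: finite volume.}
Set $\tilde h(x):=\int_Eh(xa)\,d\mu(a)$. Here the probability measure $\mu$ has positive density and is a sum of smooth compactly supported measures, decreasing so fast that $\tilde h$ is smooth and $\tilde h-h$ is bounded. For $\xi\in\mathfrak q$, the Laplacian of $h$ along the curves $z\mapsto\exp(z\xi)x$ is a positive measure on $E$, and that of $\tilde h$ is its convolution with $\mu$. So at every point the kernel of the Levi form of $\tilde h$ along $Qx=xQ$ is the same complex subspace
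\[
 \mathfrak j:=\{\,\xi\in\mathfrak q\mid z\mapsto h(\exp(z\xi)x)\text{ is harmonic for all }x\in E\,\}.
\]
It is stable under $\operatorname{Ad}\Gamma$ and is therefore an ideal in $\mathfrak a$. The corresponding normal subgroup $J$ of the perfect group $Q$ is algebraic and is generated by unipotent one--parameter groups. By Lemma \ref{log} the harmonic function $h$ has logarithmic growth along these, so it is constant along them. Thus $h$ is $J$--invariant. Since $h$ is not constant and $\Gamma Q$ is dense in $E$, we have $J\ne Q$.

We now work modulo $J$. The function $\tilde h$ is strictly plurisubharmonic on the cosets of $Q/J$. On the affine variety $Q/J$ it has logarithmic growth by Lemma \ref{log}. Its total Monge--Amp\`ere mass is therefore finite, by comparison with $\log(1+\|\cdot\|^2)$; see \cite{Dem85}.

Suppose that $\gamma_j\in\Gamma$ tends to infinity in $A/J$ and stays bounded in $A/Q$. Choose $b_j$ in a compact subset of $E$ with $q_j:=\gamma_jb_j\in Q$. Then $q_j\to\infty$ in $Q/J$ and $\tilde h(q_jq)=\tilde h(b_jq)$. So the masses of the unit balls about the $q_j$ have a positive lower bound, which is impossible. Hence the closure of the image of $\Gamma$ in $A/J$ maps properly to $A/Q$. It is an extension of an amenable group by a compact one, contrary to the minimality of $Q$.
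\end{proof}

\subsection{The Zariski closure of the isotropy}

Suppose that $G$ is connected and linear algebraic, that $\Gamma\bs G$ is locally separable, and that $\Gamma$ is finitely generated and virtually nilpotent. After passing to finite index, $\Gamma$ is torsion free and its Zariski closure is a connected nilpotent group $A=T\times N$, with $T$ a torus and $N$ unipotent.

\begin{lemma}\label{zar}
The projection to $N$ maps $\Gamma$ isomorphically onto a cocompact lattice in a real form $N_\R$ of $N$. If $N\bs G$ is Stein, then so is $\Gamma\bs G$.
\end{lemma}

\begin{proof}
By (F1) we have $\Gamma\cap T=\{1\}$, and by (F2) the manifold $\Gamma\bs A$ is Stein. The central torus $T$ acts freely on it. By (F3) the projection $\Gamma_N$ is discrete and $\Gamma_N\bs N$ is Stein. Let $N_\R$ be the group given by (F5). Zariski density gives $\mathfrak n_\R+i\mathfrak n_\R=\mathfrak n$. The sum is direct, because a Stein manifold has no non--constant relatively compact entire curve. If $N\bs G$ is Stein, then so is its quotient $A\bs G$ by $T$, and (F3) applies to $\Gamma\bs G\to A\bs G$.
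\end{proof}

\subsection{A consequence of the minimum principle}

In this subsection and the next we fix a non--trivial homomorphism $\SL_2\to G$ and omit it from the notation. The convexity argument below goes back to the study of invariant plurisubharmonic functions on semisimple groups; compare \cite{BeO88}.

\begin{lemma}\label{kis}
Let $\mathfrak b=\mathfrak b_\R\oplus i\mathfrak b_\R$ be an Abelian subalgebra of $\mathfrak g$, and let $\varphi$ be a smooth strictly plurisubharmonic function on $G$ that is left invariant under $\exp\mathfrak b_\R$. For every $\chi$ in a non--empty open subset of $\mathfrak b_\R^*$, extended $\C$--linearly, there is a plurisubharmonic function $\psi\le\varphi$ such that
\begin{align}
 \psi(\exp(b)g)&=\psi(g)+\im\chi(b)&&(b\in\mathfrak b,\ g\in G),\label{k1}\\
 m(s):=\max_{k\in\SU(2)}\psi(sk)&\ge-C(1+\log\|s\|)&&(s\in\SL_2).\label{k2}
\end{align}
In particular, $e\notin\mathfrak b$.
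\end{lemma}

\begin{proof}
The function $y\mapsto\varphi(\exp iy)$ on $\mathfrak b_\R$ has positive definite Hessian, so its differentials fill an open set. For $\chi$ in this set put
\[
 \psi(g):=\inf_{b\in\mathfrak b}\big(\varphi(\exp(b)g)-\im\chi(b)\big).
\]
Then $\psi(1)>-\infty$, \eqref{k1} holds, and $\psi$ is plurisubharmonic by Kiselman's minimum principle \cite{Kis78}. For a traceless Hermitian matrix $H$ the subharmonic function $z\mapsto m(\exp zH)$ depends only on $\operatorname{Re}z$, so it is convex. Thus $m(\exp tH)\ge m(1)-t\,(m(\exp(-H))-m(1))$ for $t\ge0$, which gives \eqref{k2}. If $e\in\mathfrak b$, choose $\chi$ with $\chi(e)\ne0$. Then $m(u(t))=m(1)+\im(t\chi(e))$ for all $t\in\C$, contrary to \eqref{k2}.
\end{proof}

\subsection{A family of discs}

For $|\zeta|=1$ the number $t(\zeta):=(\zeta+\bar\zeta)/\ep$ is real and
\begin{equation}\label{fac}
 g_\ep(\zeta):=\begin{pmatrix}(1+\zeta^2)/\ep&\zeta\\ \zeta&\ep\end{pmatrix}
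 =u(t(\zeta))\begin{pmatrix}0&-\bar\zeta\\ \zeta&\ep\end{pmatrix}.
\end{equation}
The last matrix lies in a compact set $K_0\subset\SL_2$ independent of $\ep$. The map $g_\ep:\C\to\SL_2$ is holomorphic and $g_\ep(0)=a_\ep$.

\begin{lemma}\label{disc}
Let $W=W_\R\oplus iW_\R$ be a vector subgroup of $G$. Let $\gamma_t=w_tu(t)$, $t\in\R$, where $w_t$ is a polynomial of degree $d$ with values in $iW_\R$. Then for each $\ep$ there is a holomorphic disc in $G$ with boundary in $W_\R\gamma_\R K_0$ and center $v_\ep a_\ep$, where $v_\ep\in W$ and $|v_\ep|\le C\ep^{-d}$.
\end{lemma}

\begin{proof}
Write $w_{t(\zeta)}=i\sum_{|k|\le d}y_k\zeta^k$ on the unit circle and set $v(\zeta):=i\,(y_0+2\sum_{k>0}y_k\zeta^k)$. Then $v(\zeta)-w_{t(\zeta)}\in W_\R$ for $|\zeta|=1$. By \eqref{fac} the disc $\zeta\mapsto v(\zeta)g_\ep(\zeta)$ has the required properties.
\end{proof}

\subsection{Existence of an Abelian submodule}

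\begin{lemma}\label{root}
Suppose a simple ideal $\mathfrak s_1\subset\mathfrak s$ of rank at least two acts non--trivially on $\mathfrak r$. Then there are a subalgebra $\mathfrak{sl}_2\subset\mathfrak s_1$ and an Abelian subalgebra $V\subset\mathfrak r$ that is an irreducible $\mathfrak{sl}_2$--module of even dimension.
\end{lemma}

\begin{proof}
Let $M$ be the last term of the derived series of $\mathfrak r$ on which $\mathfrak s_1$ acts non--trivially. Since $[M,M]$ is a trivial module, the weight spaces satisfy $[M_\mu,M_\nu]=0$ unless $\mu+\nu=0$. It suffices to find a weight $\mu$ of $M$ and a root $\alpha$ with $\langle\mu,\alpha^\vee\rangle$ odd and $\mu\notin\R\alpha$. For then $\bigoplus_{j\in\Z}M_{\mu+j\alpha}$ is Abelian and has only odd weights for the $\mathfrak{sl}_2$ belonging to $\alpha$, and we let $V$ be any irreducible summand.

Take a non--zero weight $\lambda$ and a root $\beta$ of minimal length with $\langle\lambda,\beta^\vee\rangle>0$. Then $\lambda-\beta$ is a weight. Choose a root $\alpha$ that is neither proportional nor orthogonal to $\beta$. We have $\langle\beta,\alpha^\vee\rangle=\pm1$, so one of $\lambda$ and $\lambda-\beta$, call it $\mu$, has odd pairing $k$ with $\alpha^\vee$. If $\mu\notin\R\alpha$, we are done. Otherwise $\mu=k\alpha/2$. The integrality of $\langle\mu,\beta^\vee\rangle$ then forces $\langle\alpha,\beta^\vee\rangle=\pm2$. So $\langle\mu,\beta^\vee\rangle=\pm k$, and we use $\beta$ in place of $\alpha$.
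\end{proof}

\subsection{Maps from punctured surfaces}

\begin{proposition}\label{surf}
Let $G$ be a closed complex subgroup of $\SL(W)$ and $\Gamma$ a virtually nilpotent discrete subgroup of $G$. Let $(Y,0)$ be a germ of a normal complex surface, put $Y^*:=Y\setminus\{0\}$, and let $f:Y^*\to\Gamma\bs G$ be holomorphic. Then there is a sequence $y_j\to0$ such that $f(y_j)$ converges in $\Gamma\bs G$.
\end{proposition}

\begin{proof}
We may shrink $Y$, and we take it to be Stein with $Y^*$ smooth. We may also pass to finite coverings of $Y^*$, since these extend to normal surfaces. Lift $f$ to a multivalued map $F$ into $G$. It changes under monodromy by $F\mapsto\rho(\delta)F$, where $\rho:\pi_1(Y^*)\to\Gamma$. Let $\widehat Y\to Y$ be a resolution whose exceptional set $D=\bigcup D_j$ is a non--empty divisor with simple normal crossings. We show that, after such a covering, the branches of $F$ extend holomorphically across $D$ as invertible matrices. This suffices, because $G$ is closed.

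\medskip
Consider first any multivalued holomorphic map $F$ into a special linear group with unipotent monodromy group. Its columns are sections of the associated flat bundle on $Y^*$. The canonical extension $\mathcal W$ of that bundle to $\widehat Y$ has a logarithmic connection and is an iterated extension of trivial line bundles \cite[II.5]{Del70}. The Grauert--Riemenschneider theorem \cite{GR70} gives $H^q(\widehat Y,K_{\widehat Y})=0$ for $q>0$. So $H^1_c(\widehat Y,\cO)=0$ by duality, and hence $H^1_c(\widehat Y,\mathcal W)=0$.

By the usual proof of Hartogs' theorem, which cuts off near $D$ and solves $\bar\partial$ with compact support, the columns of $F$ extend to sections of $\mathcal W$. Since $\det F=1$, they form a frame. The connection matrix $F^{-1}dF$ in this frame thus consists of logarithmic $1$--forms. Such a form has constant residues $c_j$ along the compact curves $D_j$, and the residue sequence gives $\sum_jc_j\,D_j\cdot D_i=0$ for all $i$. The intersection matrix is negative definite, so the form is holomorphic; compare \cite{Wah85}. Hence $F^{-1}dF$ is holomorphic on $\widehat Y$, and $F$ extends.

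\medskip
In general we may assume that the image of $\rho$ has connected nilpotent Zariski closure. Then $W=\bigoplus W_\nu$, where this closure acts on $W_\nu$ by a character times a unipotent representation. Let $\pi_\nu$ be the projections. The idempotents $F^{-1}\pi_\nu F$ are single valued and extend to $Y$ by normality. Near $0$ they therefore equal $B\pi_\nu B^{-1}$ for one holomorphic map $B:Y\to\mathrm{GL}(W)$. So $FB$ is block diagonal, with blocks $F_\nu$.

Put $l_\nu:=(\log\det F_\nu)/\dim W_\nu$. The monodromy of $\exp(-l_\nu)F_\nu$ is unipotent up to a character of finite order, which we remove by a finite covering. The first case now applies to $\exp(-l_\nu)F_\nu$ and to $\left(\begin{smallmatrix}1&l_\nu\\0&1\end{smallmatrix}\right)$. Thus every $F_\nu$ extends, and so does $F$.
\end{proof}

\section{Proof of the main results}

\subsection{Outline of the strategy}

To show that a group is not of Stein type we use Lemma \ref{root} to find in it a subgroup $V\rtimes\SL_2$ with $d=\dim V$ even. Theta series of degree $d$ then separate the points of a suitable quotient, and the discs of Lemma \ref{disc} show that this quotient is not Stein. To show that a group is of Stein type we use Lemma \ref{kis} to restrict the position of $N$, and then apply Lemma \ref{zar}. Theorem \ref{C} follows by applying Proposition \ref{surf} at a point of the Stein envelope outside the manifold.

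\subsection{Theta series of even degree}

For $G=\C^2\rtimes\SL_2$ the following construction gives the kind of Heisenberg quotient found in \cite{Oel92}.

\begin{proposition}\label{theta}
Let $G=R\rtimes S$ be simply connected. Suppose that $\mathfrak r$ contains an Abelian subalgebra $V$ that is an irreducible module of even dimension $d$ for some $\mathfrak{sl}_2\subset\mathfrak s$. Then $G$ has a discrete subgroup $\Gamma\cong\Z^d\rtimes\Z$ such that $\Gamma\bs G$ is holomorphically separable and has no equivariant injective holomorphic map into a Stein $G$--space. In particular, $\Gamma\bs G$ is not Stein.
\end{proposition}

\begin{proof}
\emph{A splitting of $G$.}
Since $-1$ acts non--trivially on $V$, the group $\SL_2$ embeds in $S$. As $V=[\mathfrak{sl}_2,V]$ lies in the nilradical, coordinates of the second kind give a holomorphic map $q_0:R\to V$ with $q_0(vr)=v+q_0(r)$. Put
\[
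 q(rs):=\int_{\SU(2)}k^{-1}\cdot q_0(krk^{-1})\,dk\qquad(r\in R,\ s\in S).
\]
This holomorphic map satisfies $q(vag)=v+a\cdot q(g)$ for $v\in V$ and $a\in\SU(2)$, and hence for $a\in\SL_2$. So $Y:=q^{-1}(0)$ is a closed submanifold of the Stein manifold $G$, stable under left multiplication by $\SL_2$, and multiplication $V\times Y\to G$ is biholomorphic.

\medskip
\emph{The group $\Gamma$.}
Identify $V$ with the space of polynomials $P(x)=\sum_{j<d}p_jx^j$ in such a way that $(u(t)\cdot P)(x)=P(x+t)$. Let $V_\R$ and $\Lambda$ consist of the polynomials with real and with integral coefficients. Set
\[
 w_t(x):=i\big((x+t)^d-x^d\big),\qquad\gamma_t:=w_tu(t).
\]
Then $\gamma_t$ is a one--parameter group, $\gamma_\R$ normalizes $V_\R$, and $\gamma_\Z$ normalizes $\Lambda$. The group $\Gamma:=\Lambda\gamma_\Z$ is discrete and is cocompact in $V_\R\gamma_\R$. The manifold $X:=\Gamma\bs G$ is the quotient of $X_1:=(V/\Lambda)\times Y$ by the action
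\[
 \gamma_n(P,y)=\big(P(x+n)+w_n(x),\,u(n)y\big).
\]

\medskip
\emph{Separation of points.}
Let $\mathcal A$ be the algebra generated by the functions $\exp(2\pi ip_j)$, $1\le j<d$, and by the $\SL_2$--finite holomorphic functions on $Y$. The latter are dense in $\cO(Y)$, and they grow polynomially in $n$ along $u(n)y$. Put $\theta:=\exp(2\pi ip_0)$. The constant coefficient of $P(x+n)+w_n(x)$ is $P(n)+in^d$, and the other coefficients are $O(|n|^{d-1})$. Since $d$ is even, we have for $h\in\mathcal A$, locally uniformly on $X_1$,
\[
 |h\circ\gamma_n|\le\exp\big(C(1+|n|)^{d-1}\big),\qquad
 |\theta\circ\gamma_n|\le\exp\big(-2\pi|n|^d+C(1+|n|)^{d-1}\big).
\]
So for every $f$ in the algebra $\mathcal A_+:=\theta\,\mathcal A[\theta]$ the series $\Theta_f:=\sum_{n\in\Z}f\circ\gamma_n$ converges normally to an element of $\cO(X)$. Note that $\mathcal A_+$ separates the points of $X_1$.

Let $b,b'\in X_1$ lie in different $\gamma_\Z$--orbits. Only finitely many $n$ satisfy $|\theta(\gamma_nb')|\ge|\theta(b)|/2$. Choose $f_1\in\mathcal A_+$ separating $b$ from these points $\gamma_nb'$. As $f_1$ is bounded on the orbit of $b'$, the function $f:=\theta+cf_1$, with $c$ small and generic, satisfies $f(b)\ne0$ and $f(b)\ne f(\gamma_nb')$ for all $n$. Suppose that $\Theta_{f^k}(b)=\Theta_{f^k}(b')$ for all $k\ge1$. Then the meromorphic functions
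\[
 \sum_n\frac{f(\gamma_nb)}{1-zf(\gamma_nb)}\qquad\text{and}\qquad
 \sum_n\frac{f(\gamma_nb')}{1-zf(\gamma_nb')}
\]
of $z\in\C$ have the same Taylor series at $0$. But only the first has a pole at $1/f(b)$. Hence $X$ is holomorphically separable.

\medskip
\emph{Short periods.}
By Lemma \ref{disc} there are points $x_\ep=\Gamma v_\ep a_\ep$, with $v_\ep\in V$, that all lie in the holomorphic hull of one compact subset of $X$. The constant polynomial $\mathbf 1\in\Lambda$ has weight $d-1$, so $a_\ep\cdot(\ep^{d-1}\mathbf 1)=\mathbf 1$. Thus the real flow of $\mathbf 1\in\mathfrak g$ returns to $x_\ep$ after time $\ep^{d-1}$.

Suppose that $j:X\to Z$ is an equivariant injective holomorphic map into a Stein $G$--space. Along a sequence $\ep\to0$ the points $j(x_\ep)$ converge. Embed a neighborhood of the limit in a ball in $\C^m$, and extend the vector field of $\mathbf 1$ to a field on the ball with Lipschitz constant $L$. For small $\ep$ its closed integral curve $c$ through $j(x_\ep)$ stays in the ball. Since $c'$ has mean zero over a period, we get, as in \cite{Yor69},
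\[
 \max|c'|\le\max_{t,t'}|c'(t)-c'(t')|\le L\ep^{d-1}\max|c'|.
\]
So $c$ is constant for small $\ep$. This is impossible, as $j$ is injective and $\Gamma$ is discrete.
\end{proof}

\subsection{The proofs themselves}

\begin{proof}[Proof of Theorem \ref{A}]
Part (1) follows from Lemma \ref{root} and Proposition \ref{theta}.

For (2), let $\Gamma\bs G$ be holomorphically separable. By Proposition \ref{nil} the group $\Gamma$ is finitely generated and virtually nilpotent. Replacing $R$ by the algebraic group in (F4) multiplies $\Gamma\bs G$ by $(\C^*)^k$. So we may assume that $R$ is algebraic and that we are in the setting of Lemma \ref{zar}.

Let $Z$ be the center of $N$. By that lemma and (F5), $\Gamma\cap TZ$ projects isomorphically onto a lattice in a real form of $Z$. Logarithms of a basis of $\Gamma\cap TZ$, together with the Lie algebra of the maximal compact subgroup of $T$, therefore span a real form $\mathfrak b_\R$ of $\mathfrak b:=\mathfrak t\oplus\mathfrak z$. A lattice in $\mathfrak b_\R$ exponentiates into $\Gamma$. Averaging thus gives a smooth strictly plurisubharmonic function on $G$ that is left invariant under $\exp\mathfrak b_\R$.

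If the normal subgroup $N\cap S$ of $N$ were non--trivial, then $\mathfrak z$ would contain a non--zero nilpotent element of $\mathfrak s$. By the Jacobson--Morozov theorem this contradicts Lemma \ref{kis}. So $N$ projects isomorphically onto a unipotent subgroup $N_1$ of $R$. Then $N\bs G$ is a principal $S$--bundle over $N_1\bs R\cong\C^a\times(\C^*)^b$. It is Stein by (F3), and Lemma \ref{zar} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $-1$ acts non--trivially, then $V$ has an irreducible summand of even dimension and Proposition \ref{theta} applies.

Assume now that all weights of $V$ are even, and let $\Gamma\bs G$ be holomorphically separable. By Proposition \ref{nil} we may use Lemma \ref{zar}, so it suffices to show that $N\bs G$ is Stein. This is clear if $N\subset V$. That is the case if $T\ne\{1\}$, because then the centralizer of $T$ is $V^T\times T$. So let $T=\{1\}$ and, after a conjugation,
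\[
 \mathfrak n=(\mathfrak n\cap V)\oplus\C(e+v_0),\qquad v_0\in V.
\]
If $v_0\notin(\mathfrak n\cap V)+eV$, choose a linear form $l$ on $V$ that vanishes on this subspace and has $l(v_0)=1$. The affine action of $\exp t(e+v_0)$ on $V$ increases $l$ by $t$. Hence $N\bs G\cong\big(\ker l/(\mathfrak n\cap V)\big)\times\SL_2$ is Stein. Otherwise a conjugation by an element of $V$ gives $e\in\mathfrak n$. We show that this cannot happen.

\medskip
Averaging over $\Gamma\bs N_\R$ gives a smooth, left $N_\R$--invariant, strictly plurisubharmonic function $\varphi$ on $G$. Let the bar denote conjugation with respect to $\mathfrak n_\R$, and write $\bar e=\alpha e+w$ with $w\in V$. Let $d\ge0$ be minimal with $e^dw=0$, and let $W$ be the span of $w,ew,\dots,e^{d-1}w$. The algebra $\mathfrak m:=\C e\oplus W$ is generated by $e$ and $\bar e$, so it is stable under conjugation. By Lemma \ref{kis} it is not Abelian. Thus $d\ge2$.

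Put $z:=e^{d-1}w$. Let $\mathfrak b:=\C z$, the center of $\mathfrak m$, if $d=2$. Let $\mathfrak b:=W$, the centralizer of $[\mathfrak m,\mathfrak m]$ in $\mathfrak m$, if $d\ge3$. In both cases $\mathfrak b$ is stable under conjugation. Choose $\chi$ with $\chi(z)\ne0$, and $\psi$ and $m$, as in Lemma \ref{kis}. We claim that $d$ is even and that there are holomorphic discs with boundary in $N_\R K_0$ and center $v_\ep a_\ep$, where $v_\ep\in\mathfrak b$ and $|v_\ep|\le C\ep^{-d}$.

If $d=2$, then $z=[e,\bar e]$, and we take the disc
\[
 \zeta\longmapsto\exp\big(z/2\ep^2\big)\exp(\zeta\bar e/\ep)\,u(-\zeta/\ep)\,g_\ep(\zeta).
\]
By \eqref{fac} its value for $|\zeta|=1$ lies in $\exp\big((\zeta\bar e+\bar\zeta e)/\ep\big)K_0\subset N_\R K_0$.

If $d\ge3$, then conjugation acts on $\mathfrak m/W$, so $|\alpha|=1$. Having conjugated $\Gamma$ by a suitable diagonal matrix at the outset, we may assume that $\alpha=1$. Then $e+w/2$ is real, $w=\bar e-e$ is imaginary, and so all $e^jw$ are imaginary. For real $t$ we have
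\[
 \gamma_t:=\exp t(e+w/2)=w_tu(t)\in N_\R,\qquad w_t=\sum_{j=1}^d\frac{t^j}{2\,j!}\,e^{j-1}w .
\]
By \eqref{k1} and $\psi\le\varphi$ we get $m(u(t))+\im\chi(w_t)\le\max_{\SU(2)}\varphi$. By \eqref{k2} the real polynomial $\im\chi(w_t)$, whose degree is $d$, is at most $C\log(2+|t|)$. So $d$ is even, and Lemma \ref{disc} supplies the discs. This proves the claim.

\medskip
The vector $z$ lies in $\ker e\cap e^{d-1}V$, so it is a sum of vectors of weight at least $d-1$. Since $d$ and all weights are even, these weights are at least $d$. Hence for fixed $\rho\in\C$ the vectors $y_\ep:=a_\ep^{-1}\cdot(\rho\ep^{-d}z)$ stay bounded as $\ep\to0$. Translate the discs on the right by $y_\ep k$, $k\in\SU(2)$. The maximum principle gives $\varphi(v_\ep a_\ep y_\ep k)\le C_\rho$. Using $\psi\le\varphi$ and \eqref{k1}, we obtain
\[
 m(a_\ep)+\im\chi(v_\ep)+\ep^{-d}\im(\rho\chi(z))\le C_\rho .
\]
The first two terms have sum at least $-C\ep^{-d}$, with $C$ independent of $\rho$. Choosing $\rho$ with $\im(\rho\chi(z))>C$ and letting $\ep\to0$ gives a contradiction.
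\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $G$ is simply connected. Let $X:=\Gamma\bs G$ have dimension $n$, and suppose that $\cO(X)\cong\cO(Z)$ with $Z$ Stein. Continuous homomorphisms from a Stein algebra are induced by holomorphic maps \cite{For67}, so the isomorphism is $j^*$ for a holomorphic map $j:X\to Z$. This map is injective because $X$ is holomorphically separable. By Cartan's theorems $Z$ is reduced and irreducible, and $j(X)$ lies in no proper analytic subset. So $j$ lifts to the normalization $\widehat Z$, and $\cO(Z)\subset\cO(\widehat Z)\subset\cO(X)$. We may thus assume that $Z$ is normal.

We claim that $\dim Z=n$. Otherwise $\dim Z>n$, and there are a holomorphic map $p:Z\to\C^{n+1}$ and a compact set $K'\subset Z$ such that $p(K')$ has interior points. As $j^*$ is a topological isomorphism, $K'$ lies in the holomorphic hull of $j(K)$ for some compact $K\subset X$. So $p(K')$ lies in the polynomial hull of the pluripolar compact set $p(j(K))$. That hull is pluripolar by Josefson's theorem \cite{Jos78}, a contradiction. Hence $\dim Z=n$, and the injective map $j$ into the normal space $Z$ is an open embedding.

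The action of $G$ on $\cO(X)$ induces an action on $Z$. It is holomorphic, since $g\mapsto g\cdot f$ is a holomorphic map into $\cO(X)=\cO(Z)$ for every $f$. The points whose orbit has dimension less than $n$ form a proper analytic subset. Its complement is connected and is a union of open orbits, so it equals $X$. Moreover, $Z\setminus X$ has codimension at least two. Indeed, by Cartan's Theorem A a component of codimension one would be the polar set of a meromorphic function, and this function would lie in $\cO(X)$ but not in $\cO(Z)$.

Suppose that there is a point $z_0\in Z\setminus X$. Cutting with $n-2$ generic hypersurfaces gives a surface germ at $z_0$ that meets $Z\setminus X$ only in $z_0$. Let $(Y,0)$ be the normalization of one of its components. We obtain a holomorphic map $f:Y\setminus\{0\}\to X$ with $f(y)\to z_0$ as $y\to0$. By (F4) and Propositions \ref{nil} and \ref{surf}, there is a sequence $y_j\to0$ for which $f(y_j)$ converges in $X$. This contradicts $z_0\notin X$. Therefore $X=Z$ is Stein. The converse is trivial.
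\end{proof}

\end{document}
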